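\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathcal{Z}}
\title{Necessary and Sufficient First-Order Conditions for the Stability of Forced-Damped Response in Mechanical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
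\begin{document}
\maketitle

\begin{abstract}
\noindent Under weak forcing and damping, periodic responses of a mechanical system bifurcate from conservative periodic orbits at the zeros of a Melnikov function. Cenedese and Haller gave sufficient conditions for the asymptotic stability of such a response when the backbone curve is regular and the nontrivial Floquet multipliers are simple. These hypotheses exclude folds, period doubling, Krein collisions and many symmetric structures. Here we remove the hypotheses and obtain conditions that are also necessary: for any Jordan structure of the monodromy matrix, we determine exactly when the leading-order forces make the response asymptotically stable regardless of the higher-order ones. The criterion is expressed through explicit reduced stiffness and damping matrices. Two examples, solved analytically, show that a response with repeated multipliers can be unstable even though all its volume contraction rates are positive.
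\end{abstract}

\section{Introduction}
The resonance peaks of a lightly damped structure tend to follow the backbone curves of its nonlinear normal modes, that is, of the families of periodic orbits of the undamped and unforced system \cite{Kerschen}. Cenedese and Haller made this observation precise in two steps. They first showed that a conservative orbit survives at each simple zero of a Melnikov function \cite{CH1}. They then proved that the surviving orbit is asymptotically stable if the Melnikov function and the period--energy curve have slopes of equal sign, and if one volume contraction rate per degree of freedom is positive \cite[Theorem 4.3]{CH2}. That theorem assumes that the Floquet multiplier $+1$ forms one Jordan block of size two, and that the other multipliers are simple, non-real and of unit modulus.

These assumptions fail at folds of the backbone curve, at period-doubling points and at Krein collisions. The last two cases are left open in \cite[Remark 4.5]{CH2}. In a symmetric structure, the assumptions can fail along an entire backbone curve. Some degenerate cases have been studied when the conservative limit is integrable. Yagasaki \cite{Yagasaki} treated folds for one degree of freedom. Conditions at orders $\sqrt\eps$ and $\eps$ for a multiple multiplier $+1$ are classical in the theory of synchronization \cite{Blekhman,Nagaev}. More recently, Crespo, Uribe and Mart\'inez \cite{Crespo} approached stability through the variational equation truncated at first order.

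The underlying matrix problem also has a long history. Lidskii's theory \cite{Lidskii,MBO} gives the leading term in the splitting of a multiple eigenvalue. The destabilization of Jordan blocks by small damping is surveyed in \cite{SM,Kirillov}. Burke and Overton \cite{BO} asked when \emph{some} matrix family with a prescribed first-order term is stable. They settled this for eigenvalues with a single Jordan block and found necessary conditions in general. A prediction from first-order data requires instead that \emph{every} such family be stable. This is a determinacy question of the kind introduced by Murdock and Robinson \cite{MR}.

In this work, we answer that question for forced-damped responses (Theorem \ref{thm:main}). We assume only conditions under which the response exists, and we allow the conservative orbit to have continuous symmetries. Sufficiency follows by carrying Lidskii's scaling one order further. Necessity, which we believe to be new already for matrices, rests on two trace inequalities and on the fact that mechanical forces can realize any second-order change of the monodromy matrix. The stability theorem of \cite{CH2} is recovered as a special case, now with a converse. We also give instability conditions, and a stability test that holds uniformly along a backbone curve without any separation between the nontrivial multipliers.

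We apply the results to an axisymmetric autoparametric system and to a whirling mass. Neither is covered by the stability theorem of \cite{CH2}.

\section{Setup}
\label{sec:setup}
Our mechanical setting is that of \cite{CH2}. The coordinates are $q\in\R^n$, and the conservative limit has the Lagrangian
\[
L(q,\dot q)=\tfrac12\langle \dot q,\mathsf M(q)\dot q\rangle+\langle\dot q,\mathsf G(q)\rangle-V(q),
\]
with $\mathsf M(q)$ symmetric and positive definite. A force $\eps Q(q,\dot q,t;\delta,\eps)$ of period $\delta$ in $t$ acts on the system. With $p=\partial_{\dot q}L$, $x=(q,p)$ and the Hamiltonian $H$, the motion obeys
\begin{equation}
\label{eq:sys}
\dot x=JDH(x)+\eps g(x,t;\delta,\eps),\qquad J=\begin{bmatrix}0&I\\-I&0\end{bmatrix},\qquad g=\begin{pmatrix}0\\Q\end{pmatrix}.
\end{equation}
All functions are of class $C^\infty$. We write $x(t;\xi,\delta,\eps)$ for the solution starting from $\xi$ at $t=0$, and $X=\partial_\xi x$. For $\eps=0$ these are denoted $x_0(t;\xi)$ and $X_0(t;\xi)$, and $X_0$ is symplectic. A star denotes the conjugate transpose.

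\section{The Melnikov method for resonant orbits with symmetries}
\label{sec:melnikov}
Let $\Z$ be a conservative periodic orbit through the point $z$, with minimal period $\tau$. Fix coprime positive integers $m,l$ and set $\Pi=X_0(m\tau;z)$ and $g_0(x,t)=g(x,t;m\tau/l,0)$.

Let $F=(F_1,\dots,F_d)$ be first integrals of the conservative limit near $\Z$, with independent gradients at $z$. Their Hamiltonian flows $\phi_j^s$ commute with that of $H$. Hence the points
\[
z(s)=\phi_1^{s_1}\circ\dots\circ\phi_d^{s_d}(z),\qquad s\in\R^d \text{ small},
\]
are $m\tau$-periodic, and $\Pi$ fixes the vectors $v_j=JDF_j(z)$. In the absence of symmetries one takes $d=1$ and $F_1=H$.

We look for responses with initial condition $\xi$ near $z$ and period $\theta=l\delta$ near $m\tau$, subject to a resonance condition
\begin{equation}
\label{eq:res}
r(\xi,\theta)=r(z,m\tau)+\eps\sigma .
\end{equation}
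Here $r$ is a scalar function such that $r(z(s),m\tau)$ is independent of $s$, for instance $r=\theta$ or $r=H(\xi)$. The fixed number $\sigma$ is a detuning, equal to zero in \cite{CH1,CH2}. Define the Melnikov vector and a square matrix of size $2n+1$ by
\[
M_j(s)=\int_0^{m\tau}\big\langle DF_j(x_0(t;z(s))),\,g_0(x_0(t;z(s)),t)\big\rangle\,dt,\qquad
\Lambda=\begin{bmatrix}\Pi-I&JDH(z)\\ \partial_\xi r&\partial_\theta r\end{bmatrix},
\]
where the derivatives of $r$ are taken at $(z,m\tau)$. The vectors $(v_j,0)$ lie in $\ker\Lambda$. Our only standing assumptions are the following.
\begin{enumerate}[label=(A.\arabic*)]
\item The vectors $(v_1,0),\dots,(v_d,0)$ span $\ker\Lambda$.
\item $M(0)=0$ and $DM(0)$ is invertible.
\end{enumerate}
An orbit is $m$-normal in the sense of \cite{CH1,CH2} when the first block row of $\Lambda$ has rank $2n-1$. Then (A.1) holds with $d=1$ whenever $r$ parametrizes the family of $\Z$, and (A.2) asks for a simple zero of the usual Melnikov function. The next statement is a standard Lyapunov--Schmidt reduction, cf.\ \cite{RC,CH1}.

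\begin{proposition}
\label{prop:exist}
For small $\eps\ne0$, there is a unique pair $(\xi(\eps),\theta(\eps))$ near $(z,m\tau)$ that satisfies \eqref{eq:res} and gives a $\theta$-periodic solution $\Z_\eps$ of \eqref{eq:sys} with $\delta=\theta/l$. This pair extends smoothly to $(z,m\tau)$ at $\eps=0$.
\end{proposition}
\begin{proof}
Conservation of $F$ shows that the range of $\Lambda$ lies in $\ker DF(z)\times\R$, and (A.1) gives equality. Choose a linear map $y$ such that $(F,y)$ are coordinates near $z$. The system formed by \eqref{eq:res} and $y(x(\theta;\xi,\theta/l,\eps)-\xi)=0$ then has a surjective derivative in $(\xi,\theta)$. Its solutions form a manifold with coordinates $(s,\eps)$, on which $(\xi,\theta)=(z(s),m\tau)$ when $\eps=0$. The remaining periodicity conditions require the vanishing of
\begin{equation}
\label{eq:work}
F(x(\theta;\xi,\theta/l,\eps))-F(\xi)=\eps\,\mathcal W(\xi,\theta,\eps),\qquad \mathcal W_j=\int_0^\theta\langle DF_j,g\rangle\,dt .
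\end{equation}
On the manifold we have $\mathcal W=M(s)+O(\eps)$, so the implicit function theorem applies by (A.2).
\end{proof}

\section{Stability of the forced-damped response}
\label{sec:stab}
A Melnikov analysis uses the force $Q$ only at $\eps=0$. The following definition expresses what such an analysis can establish.

\begin{definition}
A \emph{completion} of $Q$ is a smooth force $\hat Q(q,\dot q,t;\delta,\eps)$, of period $\delta$ in $t$, that equals $Q$ at $\eps=0$. The response is \emph{stable at first order} if, for every completion, the orbit given by Proposition \ref{prop:exist} is asymptotically stable for all sufficiently small $\eps>0$.
\end{definition}

Since $Q$ is a completion of itself, stability at first order implies the asymptotic stability of $\Z_\eps$.

From now on, $x_0$ and $X_0$ are evaluated at $(t;z)$, and $g_0$ at $(x_0,t)$. Take any solution $(\tilde z,\tilde\theta)$ of
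\begin{equation}
\label{eq:lin}
\Lambda\begin{pmatrix}\tilde z\\ \tilde\theta\end{pmatrix}=\begin{pmatrix}-\Pi\int_0^{m\tau}X_0^{-1}g_0\,dt\\ \sigma\end{pmatrix},
\end{equation}
which is solvable because $M(0)=0$. Put $x_1(t)=X_0(t)\big(\tilde z+\int_0^tX_0^{-1}g_0\,dt'\big)$. As in \cite{CH2}, but with a term for the change of period, define $\Psi=\Psi_g+\Psi_H$ by
\begin{equation}
\label{eq:Psi}
\begin{split}
\Psi_g&=\int_0^{m\tau}X_0^{-1}\,\partial_xg_0\,X_0\,dt,\\
\Psi_H&=\tilde\theta\,\Pi^{-1}JD^2H(z)\Pi+\int_0^{m\tau}X_0^{-1}JD^3H(x_0)[x_1]\,X_0\,dt .
\end{split}
\end{equation}
The matrix $\Psi$ is the same for all completions.

Let $\mu$ be an eigenvalue of $\Pi$ of algebraic multiplicity $n_\mu$. Let the columns of $R_\mu$ be a basis of its generalized eigenspace, chosen so that $R_{\bar\mu}=\overline{R_\mu}$. Let $S_\mu$ be the left inverse of $R_\mu$ that vanishes on the other generalized eigenspaces. We define a nilpotent matrix $N_\mu$, a matrix $\Psi_\mu$ and a number $C_\mu$ by
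\[
S_\mu\Pi R_\mu=\mu\,e^{N_\mu},\qquad \Psi_\mu=S_\mu\Psi R_\mu,\qquad C_\mu=-\frac{2}{m\tau n_\mu}\re\tr(S_\mu\Psi_gR_\mu).
\]
For $|\mu|=1$, the number $C_\mu$ is the volume contraction of \cite{CH2} on the real invariant subspace belonging to $\mu$ and $\bar\mu$.

Suppose that $N_\mu^2=0$, so that $\mu$ has $a\geq0$ Jordan blocks of size two and $b\ge0$ of size one. Choose the basis so that, in blocks of sizes $a,a,b$,
\begin{equation}
\label{eq:N}
N_\mu=\begin{bmatrix}0&I&0\\0&0&0\\0&0&0\end{bmatrix},\qquad
\Psi_\mu=\begin{bmatrix}\Psi_{11}&\Psi_{12}&\Psi_{13}\\ \Psi_{21}&\Psi_{22}&\Psi_{23}\\ \Psi_{31}&\Psi_{32}&\Psi_{33}\end{bmatrix}.
\end{equation}

\begin{definition}
\label{def:KG}
The \emph{stiffness matrix} of $\mu$ is $K_\mu=-\Psi_{21}$. Suppose that it is diagonalizable with positive eigenvalues. For each eigenvalue $\kappa$, let the columns of $U_\kappa$ and the rows of $W_\kappa$ be bases of the right and left eigenspaces, with $W_\kappa U_\kappa=I$. The \emph{damping matrices} of $\mu$ are
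\begin{equation}
\label{eq:Gamma}
\Gamma_{\mu,\kappa}=-W_\kappa\Big(\Psi_{11}+\Psi_{22}-\frac1\kappa\Psi_{23}\Psi_{31}\Big)U_\kappa,\qquad
\Gamma_{\mu,0}=-\Psi_{33}-\Psi_{31}K_\mu^{-1}\Psi_{23}.
\end{equation}
\end{definition}

Terms containing empty blocks are omitted, and conditions on empty matrices are void. In particular, a semisimple $\mu$ has the single damping matrix $\Gamma_{\mu,0}=-\Psi_\mu$. The results below hold for every choice of the bases and of the solution of \eqref{eq:lin}.

\subsection{Criteria for instability}

\begin{theorem}
\label{thm:inst}[\textbf{Instability for arbitrary multipliers}]. For every completion, the response is unstable for all sufficiently small $\eps>0$ if some eigenvalue $\mu$ of $\Pi$ has one of the following properties:
\begin{enumerate}[label=(\roman*),nosep]
\item $|\mu|\ne1$ or $C_\mu<0$;
\item $\tr(N_\mu\Psi_\mu)\notin(-\infty,0]$, or $\tr(N_\mu^j\Psi_\mu)\ne0$ for some $j\ge2$;
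\item $N_\mu^2=0$ and $K_\mu$ has an eigenvalue outside $[0,\infty)$;
\item the damping matrices of $\mu$ are defined, and one of them has an eigenvalue with negative real part.
\end{enumerate}
\end{theorem}

The proof is given in Appendix \ref{app:main}. Case (i) is due to \cite{CH2}. Case (ii) transfers the trace conditions of Burke and Overton \cite{BO} to the present setting, and case (iii) reflects Lidskii's leading term \cite{Lidskii}.

\subsection{The criterion for asymptotic stability}

Our main result places no hypothesis on the spectrum of $\Pi$ beyond (A.1).

\begin{theorem}
\label{thm:main}[\textbf{Necessary and sufficient conditions for stability}]. The response is stable at first order if and only if every eigenvalue $\mu$ of $\Pi$ satisfies the following conditions:
\begin{enumerate}[label=\textup{(S.\arabic*)},nosep,leftmargin=3.2em]
\item $|\mu|=1$, and the Jordan blocks of $\mu$ have size at most two;
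\item $K_\mu$ is diagonalizable, and its eigenvalues are real and positive;
\item all eigenvalues of all damping matrices of $\mu$ have positive real part.
\end{enumerate}
If these conditions hold, the Floquet multipliers of $\Z_\eps$ are
\begin{equation}
\label{eq:mult}
\begin{aligned}
&\mu\exp\big(\pm i\sqrt{\eps\kappa}-\tfrac12\eps\gamma+o(\eps)\big),&&\kappa\in\spec K_\mu,\quad\gamma\in\spec\Gamma_{\mu,\kappa},\\
&\mu\exp\big(-\eps\gamma+o(\eps)\big),&&\gamma\in\spec\Gamma_{\mu,0}.
\end{aligned}
\end{equation}
If one of them fails, there is a completion for which the same orbit $\Z_\eps$ is a solution and is unstable for all sufficiently small $\eps>0$.
\end{theorem}

This theorem is also proved in Appendix \ref{app:main}. The terms $\Psi_{23}\Psi_{31}/\kappa$ and $\Psi_{31}K_\mu^{-1}\Psi_{23}$ in \eqref{eq:Gamma} cancel in the sum of the traces of the damping matrices. They transfer damping between the two kinds of Jordan blocks without changing $C_\mu$. Section \ref{sec:whirl} shows that this transfer alone can cause instability.

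\begin{remark}
\label{rmk:generic}
If (S.1)--(S.3) fail and Theorem \ref{thm:inst} does not apply, a particular completion may still be stable, and we do not decide this. For fixed $\Pi$, such matrices $\Psi$ have measure zero. Indeed, one of three things then happens for some $\mu$. Either $N_\mu^2\ne0$ and $\tr(N_\mu^2\Psi_\mu)=0$, or $K_\mu$ has a zero or repeated eigenvalue, or a damping matrix has an eigenvalue on the imaginary axis. The first two are proper algebraic conditions. The third holds at finitely many points of each line $\Psi+\R I$.
\end{remark}

\begin{remark}
Theorem \ref{thm:inst} and the sufficiency of (S.1)--(S.3) use only the expansion in Lemma \ref{lem:exp}. They therefore remain valid under the finite smoothness assumed in \cite{CH2}.
\end{remark}

\subsection{Evaluating the stiffness and damping matrices}

Several of the quantities above can be found without the third derivatives of $H$. The statements of this subsection are proved in Appendix \ref{app:props}.

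\begin{proposition}
\label{prop:eval}
Let $\mu$ be an eigenvalue of $\Pi$ with $|\mu|=1$.
\begin{enumerate}[label=(\roman*),nosep]
\item $\re\tr\Psi_\mu=-\tfrac12m\tau n_\mu C_\mu$ and $\im\tr(N_\mu\Psi_\mu)=\im\tr(N_\mu S_\mu\Psi_gR_\mu)$.
\item $\langle DF_j(z),\Psi v_k\rangle=\partial_{s_k}M_j(0)$ for $j,k=1,\dots,d$.
\item If, in the variables $(q,p)$ and at $\eps=0$, $\partial_qQ$ is symmetric and $\partial_pQ=-\alpha I$, then $C_\mu=\alpha$ and $\tr(N_\mu\Psi_\mu)$ is real.
\end{enumerate}
\end{proposition}

The first identity in (i), the case $d=1$ of (ii) and the equality $C_\mu=\alpha$ appear in \cite{CH2}. When $n_{+1}=2$, we write $T(h)$ for the period along the family of $\Z$ as a function of the energy, and $T'$ for its derivative at $\Z$.

\begin{corollary}
\label{cor:table}
Let $d=1$ and $F_1=H$. If $n_{+1}>2$, then $\Z_\eps$ is unstable for small $\eps>0$, whatever the sign of $M'(0)$. For an eigenvalue of unit modulus and of a type listed below, \textup{(S.1)--(S.3)} are equivalent to the last column.
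\begin{center}\upshape\small
\begin{tabular}{llll}
\hline
$\mu$&Jordan blocks&Situation&Conditions\\ \hline
$+1$&one of size two&regular point&$T'M'(0)>0$, $C_\mu>0$\\
non-real&one of size one&regular point&$C_\mu>0$\\
$\pm1$&two of size one&e.g.\ $T'=0$&$\det\Psi_\mu>0$, $C_\mu>0$\\
$-1$&one of size two&period doubling&$K_\mu>0$, $C_\mu>0$\\
non-real&one of size two&Krein collision&$\im K_\mu=0$, $\re K_\mu>0$, $C_\mu>0$\\ \hline
\end{tabular}
\end{center}
\end{corollary}

The first two rows give Theorem 4.3 of \cite{CH2} and its converse. In the last row, $\im K_\mu$ depends on $\Psi_g$ alone, and any nonzero value causes instability. This is a form of the destabilization paradox \cite{Kirillov}. Under the uniform damping of Proposition \ref{prop:eval}(iii), $\im K_\mu$ vanishes, and for $\alpha>0$ the sign of $K_\mu$ decides.

The estimates of \cite{CH2} require $\eps$ to be small compared with the distances between multipliers. The next test has no such restriction on the nontrivial multipliers. Its proof adapts the classical use of the Krein form \cite{YS,MacKay}.

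\begin{proposition}
\label{prop:unif}
Let $d=1$, $F_1=H$, $r=\theta$ and $\sigma=0$. Let $z$ and $\tau$ depend smoothly on a parameter in a compact interval, with \textup{(A.1)--(A.2)} valid throughout. Suppose that, for each parameter value, $n_{+1}=2$, $T'M'(0)>0$, $C_{+1}>0$, and
\[
v^*Jv\ne0,\qquad \frac{v^*(J\Psi_g+\Psi_g^\top J)v}{v^*Jv}<0
\]
for every eigenvector $v$ of $\Pi$ with eigenvalue other than $+1$. Then there are $c,\eps_0>0$, independent of the parameter, such that all multipliers of $\Z_\eps$ have squared modulus at most $1-c\eps$ for $0<\eps<\eps_0$.
\end{proposition}

\section{Examples}
In both examples the masses are equal to one, $m=l=1$, $r=\theta$ and $\sigma=0$.

\subsection{Double multipliers in an axisymmetric system}
Let $q=(\zeta,y)\in\R\times\R^2$ and $V=V_1(\zeta)+\frac12w(\zeta)|y|^2$. Up to terms of order $|y|^4$, which play no role here, this form includes the elastic spherical pendulum. We consider
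\[
\ddot\zeta+V_1'(\zeta)+\tfrac12w'(\zeta)|y|^2=\eps\big(f(t)-\alpha\dot\zeta\big),\qquad \ddot y+w(\zeta)y=-\eps(\mathsf C\dot y+\mathsf Ey),
\]
\[
\mathsf C=\begin{bmatrix}c_1&0\\0&c_2\end{bmatrix},\qquad \mathsf E=\begin{bmatrix}\beta&\nu\\-\nu&-\beta\end{bmatrix},\qquad \alpha,c_1,c_2>0 .
\]
Here $\beta$ is a stiffness imperfection and $\nu$ measures a circulatory force. Let $\Z$ be an axial orbit $\zeta_0(t)$, $y=0$, with $M(0)=0$ and $T'M'(0)>0$. Both components of $y$ obey the same Hill equation
\begin{equation}
\label{eq:hill}
\ddot u+w(\zeta_0(t))u=0 .
\end{equation}
The transverse multipliers are therefore repeated on the whole backbone curve. We assume that they differ from $+1$, so that (A.1) holds with $d=1$. The axial variations decouple and give $C_{+1}=\alpha$, so only the transverse multipliers need attention. The transverse blocks of $\Psi_H$ are multiples of the identity. We write $\|u\|^2=\int_0^\tau|u|^2dt$.

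Suppose first that \eqref{eq:hill} has a solution with $u(t+\tau)=\mu u(t)$, $\mu$ non-real, normalized by $\im(\bar u\dot u)=1$. Variation of constants gives
\[
S_\mu\Psi_gR_\mu=-\frac1{2i}\int_0^\tau\bar u\,(\dot u\,\mathsf C+u\,\mathsf E)\,dt,\qquad
\Gamma_{\mu,0}=\tfrac12\big(\tau\mathsf C-i\|u\|^2\mathsf E\big)+i\chi_0I,
\]
where $\chi_0$ is real by Proposition \ref{prop:eval}(i). For $\beta=0$ the matrix in parentheses is Hermitian. The response is then stable at first order if and only if
\[
|\nu|\,\|u\|^2<\tau\sqrt{c_1c_2}.
\]
It is unstable under the opposite strict inequality, although $C_\mu=(c_1+c_2)/2>0$.

Suppose next that $\Z$ is a period-doubling orbit. Then \eqref{eq:hill} has real solutions with $u\dot v-\dot uv=1$, $u(t+\tau)=-u(t)$ and $v(t+\tau)=-v(t)-\vartheta u(t)$, where $\vartheta\ne0$. The multiplier $-1$ has two Jordan blocks of size two. In the basis given by $u$ and $v/\vartheta$, variation of constants yields
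\[
K_{-1}=\chi I+\vartheta\|u\|^2\mathsf E,\qquad \Psi_{11}+\Psi_{22}=-\tau\mathsf C,\qquad \chi=\vartheta\int_0^\tau w'(\zeta_0)\,\zeta_1u^2\,dt,
\]
where $\zeta_1$ is the $\zeta$-component of $x_1$. Let $\nu\ne0$. Condition (S.2) requires $|\beta|>|\nu|$. In that case $\mathsf E$ has the eigenvalues $\pm\Delta$, with $\Delta=\sqrt{\beta^2-\nu^2}$, and the spectral projections $\frac12(I\pm\mathsf E/\Delta)$. The damping matrices are the scalars $\frac\tau2\big(c_1+c_2\pm\beta(c_1-c_2)/\Delta\big)$. Thus the response is stable at first order if and only if
\[
|\beta|>|\nu|,\qquad \chi>|\vartheta|\,\|u\|^2\Delta,\qquad (c_1+c_2)\Delta>|\beta(c_1-c_2)| .
\]

\subsection{Transfer of damping in a whirling mass}
\label{sec:whirl}
Let $q\in\R^3$ and $V=|q|^4/4$, and let $\Z$ be the circular orbit $q_0(t)=(\cos t,\sin t,0)$. With $\mathsf S=e_1e_3^\top+e_3e_1^\top$, we apply the force
\[
Q=\beta q_0(t)-(\alpha I+c\,\mathsf S)\big(\dot q-\dot q_0(t)\big)-k\,\mathsf S\big(q-q_0(t)\big),\qquad |c|<\alpha,\quad\beta\neq0 .
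\]
It consists of positive definite viscous damping, a symmetric stiffness imperfection and monoharmonic forcing.

The radial frequency is $\sqrt6$, which gives the simple multipliers $e^{\pm2\pi i\sqrt6}$. The multiplier $+1$ has one in-plane block of size two and two out-of-plane blocks of size one. The orbit is not $1$-normal, but (A.1) holds with $d=3$ and $F=q\times p$. The Melnikov vector is the integral of the torque $q\times Q$ along the rotated orbit $q_0+s\times q_0+O(|s|^2)$. We find $M(0)=0$ and
\[
DM(0)=\pi\begin{bmatrix}-\beta&-\alpha&k\\ \alpha&-\beta&-c\\k&c&-2\beta\end{bmatrix},\qquad \det DM(0)=-2\pi^3\beta\,\Xi,
\]
where $\Xi=\alpha^2+\beta^2+\frac12(c^2-k^2)-\alpha ck/\beta$. We assume that $\Xi\ne0$, so that (A.2) holds.

Circular orbits in the plane of $\Z$ have frequency $F_3^{1/3}$. A basis as in \eqref{eq:N} therefore consists of $v_3$, then $3/(2\pi)$ times the derivative of $z$ with respect to $F_3$ along these orbits, then $v_1,v_2$. The last three rows of $S_{+1}$ are $\frac{2\pi}3DF_3^\top$, $-DF_2^\top$ and $DF_1^\top$. Proposition \ref{prop:eval}(ii) gives
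\[
K_{+1}=\frac{4\pi^2\beta}3,\qquad \Psi_{23}=\frac{2\pi^2}3\begin{bmatrix}k&c\end{bmatrix},\qquad \Psi_{31}=\pi\begin{bmatrix}c\\k\end{bmatrix},\qquad \Psi_{33}=\pi\begin{bmatrix}-\alpha&\beta\\-\beta&-\alpha\end{bmatrix}.
\]
The terms containing $\mathsf S$ exchange in-plane and out-of-plane variations, so they do not contribute to any $C_\mu$. Hence $C_\mu=\alpha$ for all $\mu$, and Proposition \ref{prop:eval}(i) gives $\Psi_{11}+\Psi_{22}=-2\pi\alpha$. From \eqref{eq:Gamma},
\[
\Gamma_{+1,\kappa}=\pi\Big(2\alpha+\frac{ck}\beta\Big),\qquad \tr\Gamma_{+1,0}=\pi\Big(2\alpha-\frac{ck}\beta\Big),\qquad\det\Gamma_{+1,0}=\pi^2\,\Xi .
\]
The whirl is stable at first order if and only if
\[
\beta>0,\qquad\Xi>0,\qquad|ck|<2\alpha\beta .
\]
For $(\alpha,\beta,c,k)=(1,\frac18,\frac12,-1)$, the stiffness and all contraction rates are positive, and the eigenvalues of $\Gamma_{+1,0}$ have positive real parts. Yet $\Gamma_{+1,\kappa}=-2\pi$, so the response is unstable. The cause is the coupling between the phase of the orbit and the tilt of its plane.

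\section{Conclusion}
We have characterized the forced-damped responses whose asymptotic stability follows from the leading-order forces. Their conservative multipliers lie on the unit circle with Jordan blocks of size at most two, and their reduced stiffness and damping matrices satisfy (S.2) and (S.3). In every other case, no first-order analysis can prove stability, because some completion makes the response unstable.

The criterion reduces to that of \cite{CH2} at regular points with simple multipliers, and it also covers folds, period doubling, Krein collisions and symmetric structures. Deciding stability for a particular completion in the exceptional cases of Remark \ref{rmk:generic} is outside its scope.

\appendix
\section{Proofs}
Let $P(\eps)=X(\theta(\eps);\xi(\eps),\theta(\eps)/l,\eps)$ be the monodromy matrix of $\Z_\eps$. The orbit is asymptotically stable if the spectral radius of $P(\eps)$ is less than one, and unstable if it is greater than one. We begin with a version of \cite[Lemma A.1]{CH2} that does not depend on the choice of $\tilde z$.

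\begin{lemma}
\label{lem:exp}
The matrix $J\Psi_H$ is symmetric. For every completion there is a real matrix $E$ such that
\[
e^{-\eps E}P(\eps)e^{\eps E}=\Pi(I+\eps\Psi)+O(\eps^2).
\]
One can take $E=0$ if $(\tilde z,\tilde\theta)=(\xi'(0),\theta'(0))$.
\end{lemma}
\begin{proof}
Symplecticity gives $JX_0^{-1}JBX_0=-X_0^\top BX_0$, which is symmetric when $B$ is. This proves the first claim.

Differentiating the periodicity condition and \eqref{eq:res} at $\eps=0$ shows that $(\xi'(0),\theta'(0))$ solves \eqref{eq:lin}. For this solution, $x_1$ is the $\eps$-derivative of the orbit. Variation of constants in the variational equation then gives $P'(0)=\Pi\Psi$, the first term of $\Psi_H$ coming from the change of the final time.

For any other solution, (A.1) gives $\tilde\theta=\theta'(0)$ and $\xi'(0)=\tilde z+JD\hat F(z)$, where $\hat F$ is a linear combination of the $F_j$. Thus $P'(0)-\Pi\Psi$ is the derivative of $X_0(m\tau;\cdot)$ at $z$ along $JD\hat F(z)$. The flow $\phi^s$ of $\hat F$ commutes with that of $H$, so
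\[
X_0(m\tau;\phi^s(z))=D\phi^s(z)\,\Pi\,D\phi^s(z)^{-1}.
\]
Therefore $P'(0)=\Pi\Psi+E\Pi-\Pi E$ with $E=JD^2\hat F(z)$, and the conjugation removes the commutator.
\end{proof}

\subsection{Perturbations of a nilpotent matrix}
We first recall the standard reduction to a generalized eigenspace \cite[Chapter II]{Kato}.

\begin{lemma}
\label{lem:red}
Let $B(\eps)=B_0+\eps B_1+O(\eps^2)$. Let $R$ be a basis of a generalized eigenspace of $B_0$, and let $S$ be its left inverse vanishing on the other ones. Then there is $R(\eps)=R+O(\eps)$ such that
\[
B(\eps)R(\eps)=R(\eps)\big(SB_0R+\eps SB_1R+O(\eps^2)\big).
\]
If $B$ is smooth, so are $R(\eps)$ and the matrix in parentheses.
\end{lemma}
\begin{proof}
Let $\mathcal P(\eps)$ be the Riesz projection of $B(\eps)$ that continues $RS$, and put $R(\eps)=\mathcal P(\eps)R\,(S\mathcal P(\eps)R)^{-1}$. Its range is invariant and $SR(\eps)=I$, so $B(\eps)$ acts on it by the matrix $SB(\eps)R(\eps)$. The expansion follows from $SB_0=(SB_0R)S$.
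\end{proof}

In the rest of this subsection, $N$ is nilpotent and $G(\eps)=N+\eps A+O(\eps^2)$. We call $G$ \emph{unstable} if it has an eigenvalue with positive real part for all sufficiently small $\eps>0$. Otherwise its spectrum lies in the closed left half-plane along some sequence $\eps\downarrow0$.

When $N^2=0$, we take $N$ in the form \eqref{eq:N}, and we form $K$, $\Gamma_\kappa$ and $\Gamma_0$ as in Definition \ref{def:KG} from the blocks $A_{jk}$ of $A$. With $\eta=\sqrt\eps$ and Lidskii's scaling $\Theta=\diag(I,\eta I,I)$, we have
\begin{equation}
\label{eq:scale}
\begin{gathered}
\tilde G(\eta):=\eta^{-1}\Theta^{-1}G(\eps)\Theta=G_0+\eta G_1+O(\eta^2),\\
G_0=\begin{bmatrix}0&I&0\\-K&0&A_{23}\\0&0&0\end{bmatrix},\qquad
G_1=\begin{bmatrix}A_{11}&0&A_{13}\\0&A_{22}&0\\A_{31}&0&A_{33}\end{bmatrix}.
\end{gathered}
\end{equation}
Note that $\det(\nu I-G_0)=\nu^b\det(\nu^2I+K)$.

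\begin{lemma}
\label{lem:split}
Let $N^2=0$. If $K$ has an eigenvalue outside $[0,\infty)$, then $G$ is unstable. If $K$ is diagonalizable with positive eigenvalues, then the eigenvalues of $G(\eps)$ are
\[
\pm i\sqrt{\eps\kappa}-\tfrac12\eps\gamma+o(\eps)\quad(\kappa\in\spec K,\ \gamma\in\spec\Gamma_\kappa),\qquad -\eps\gamma+o(\eps)\quad(\gamma\in\spec\Gamma_0).
\]
\end{lemma}
\begin{proof}
In the first case $G_0$ has an eigenvalue with positive real part, and so does $\tilde G(\eta)$ for small $\eta$. In the second case, right and left eigenvectors of $G_0$ for $\nu=\pm i\sqrt\kappa$ and for $\nu=0$ are given by
\[
R_\nu=\begin{bmatrix}U_\kappa\\ \nu U_\kappa\\0\end{bmatrix},\quad
S_\nu=\frac12\begin{bmatrix}W_\kappa&\dfrac{W_\kappa}{\nu}&\dfrac{W_\kappa A_{23}}{\nu^2}\end{bmatrix},\quad
R_0=\begin{bmatrix}K^{-1}A_{23}\\0\\I\end{bmatrix},\quad S_0=\begin{bmatrix}0&0&I\end{bmatrix}.
\]
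They satisfy $S_\nu R_\nu=I$ and comprise $2a+b$ eigenvectors, so $G_0$ is diagonalizable. Multiplication gives $S_\nu G_1R_\nu=-\frac12\Gamma_\kappa$ for $\nu\neq0$, and $S_0G_1R_0=-\Gamma_0$. By Lemma \ref{lem:red}, the eigenvalues of $\tilde G(\eta)$ are those of the blocks $\nu I+\eta\,(S_\nu G_1R_\nu+O(\eta))$. Multiplying by $\eta$ proves the claim.
\end{proof}

The first three conclusions of the next lemma are the trace conditions of \cite{BO}.

\begin{lemma}
\label{lem:trace}
If $G$ is not unstable, then $\re\tr A\le0$, $\tr(NA)\in(-\infty,0]$, and $\tr(N^jA)=0$ for all $j\ge2$. Moreover, $\re\tr G(\eps)^3\ge-c\,\eps^3$ along a sequence $\eps\downarrow0$, for some constant $c$.
\end{lemma}
\begin{proof}
We work along a sequence on which the eigenvalues $u_k+iw_k$ of $G(\eps)$ have $u_k\le0$. For $j\ge0$,
\[
\tr G^{j+1}=(j+1)\,\eps\tr(N^jA)+O(\eps^2).
\]
The case $j=0$ gives $\re\tr A\le0$ and $u_k=O(\eps)$. Then $\sum w_k^2=\sum u_k^2-\re\tr G^2=O(\eps)$. It follows that $\re\tr G^2\le O(\eps^2)$, that $\im\tr G^2=O(\eps^{3/2})$, and that $\tr G^{j+1}=O(\eps^{3/2})$ for $j\ge2$. This proves the trace conditions. Finally, $\re\tr G^3=\sum(u_k^3-3u_kw_k^2)\ge\sum u_k^3$.
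\end{proof}

The following lemma is the core of the necessity proof.

\begin{lemma}
\label{lem:nec}
Let $N$ and $A$ have entries in $\mathbb K=\R$ or $\mathbb K=\mathbb C$. Suppose that there is no matrix $Y$ over $\mathbb K$ for which $G^Y(\eps)=N+\eps A+\eps^2Y$ is unstable. Then $N^2=0$, the matrix $K$ is diagonalizable with positive eigenvalues, and all eigenvalues of $\Gamma_0$ and of the $\Gamma_\kappa$ have positive real part.
\end{lemma}
\begin{proof}
We twice use the following fact: if $B$ is a matrix over $\mathbb K$ and $\re\tr(BY)$ is bounded on one side as $Y$ varies over $\mathbb K$, then $B=0$. To see this, take real multiples of $B^*$ for $Y$.

\emph{Step 1: the size of the Jordan blocks.} Lemma \ref{lem:trace} gives $\tr(N^2A)=0$, so
\[
\tr (G^Y)^3=3\eps^2\tr(N^2Y+NA^2)+O(\eps^3).
\]
By the last part of that lemma, $\re\tr(N^2Y+NA^2)\ge0$ for every $Y$. Hence $N^2=0$, and we bring $N$ to the form \eqref{eq:N} over $\mathbb K$.

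\emph{Step 2: the stiffness matrix.} Assume $a>0$, since otherwise there is nothing to prove. Lemma \ref{lem:split} gives $\spec K\subset[0,\infty)$. Define the real polynomials
\[
\varrho(x)=\prod_\kappa(\kappa-x),\qquad \varrho_1(x)=\varrho(x)+2x\varrho'(x),\qquad \varphi(\nu)=\nu\,\varrho(-\nu^2),
\]
where the product runs over the distinct \emph{positive} eigenvalues of $K$. Since $\varrho_1(0)=\varrho(0)\ne0$ and $\varrho_1(\kappa)=2\kappa\varrho'(\kappa)\ne0$, the matrix $\varrho_1(K)$ is invertible. The polynomial $\varphi$ is odd and vanishes on $\spec G_0$.

Let $Y_{21}$ be the only nonzero block of $Y$. The scaled matrices \eqref{eq:scale} then satisfy $\tilde G^Y=\tilde G^0+\eps Y$. We estimate $t_Y=\tr\varphi(\tilde G^Y)^2$ in two ways.

First, $\varphi^2$ is even, so $t_0=\tr\varphi(\eta^{-1}(N+\eps A))^2$ is a Laurent polynomial in $\eps$. It tends to $\tr\varphi(G_0)^2=0$, and therefore $t_0=c_0\eps+O(\eps^2)$ for some $c_0$. We have $(\varphi^2)'(\nu)=2\nu\,\varrho(-\nu^2)\varrho_1(-\nu^2)$, and the $(1,2)$ block of $G_0^{2j+1}$ is $(-K)^j$. Consequently,
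\begin{equation}
\label{eq:tY}
t_Y=t_0+\eps\tr\big((\varphi^2)'(G_0)\,Y\big)+o(\eps)=\eps\Big(c_0+2\tr\big(\varrho(K)\varrho_1(K)Y_{21}\big)\Big)+o(\eps).
\end{equation}

Second, along a sequence $\eps\downarrow0$ the eigenvalues $\nu_k$ of $\tilde G^Y$ have $\re\nu_k\le0$. As $\tr Y=0$, this gives $\sum|\re\nu_k|=\eta\,|\re\tr A|$. The $\nu_k$ converge to $\spec G_0$, so they eventually lie in a disc centered at the origin that does not depend on $Y$. Since $\varphi$ maps the imaginary axis into itself, $|\re\varphi(\nu)|\le c\,|\re\nu|$ on this disc. Hence, along the sequence,
\begin{equation}
\label{eq:bound}
\re t_Y\le\sum_k\big(\re\varphi(\nu_k)\big)^2\le c^2(\re\tr A)^2\,\eps ,
\end{equation}
with $c$ independent of $Y$.

By \eqref{eq:tY} and \eqref{eq:bound}, $\re\tr(\varrho(K)\varrho_1(K)Y_{21})$ is bounded above independently of $Y_{21}$. Thus $\varrho(K)\varrho_1(K)=0$, and so $\varrho(K)=0$. The roots of $\varrho$ are simple and positive, so $K$ is diagonalizable with positive eigenvalues.

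\emph{Step 3: the damping matrices.} Suppose that one of them has an eigenvalue $\gamma$ with $\re\gamma\le0$. The eigenvalues of $N+\eps A$ are convergent Puiseux series \cite[Section II.1]{Kato}. By Lemma \ref{lem:split}, one of them is a series $\sum_{j\ge1}\ell_j\eps^{j/k}$ whose coefficient $\ell_k$ equals $-\gamma$ or $-\gamma/2$. Each of the $k$ determinations of $\eps^{1/k}$ gives an eigenvalue, and the mean of these eigenvalues is $\ell_k\eps+O(\eps^2)$. Since $\re\ell_k\ge0$, there is a constant $c'$ such that, for all small $\eps>0$, some eigenvalue has real part at least $-c'\eps^2$. Then $Y=(c'+1)I$ makes $G^Y$ unstable, a contradiction.
\end{proof}

\subsection{Reduction and assignment of the monodromy matrix}

\begin{lemma}
\label{lem:log}
For every completion, there are smooth matrices $R_\mu(\eps)$ and $G_\mu(\eps)$, which are conjugated when $\mu$ is replaced by $\bar\mu$, such that
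\begin{equation}
\label{eq:diag}
P(\eps)=\mathcal R(\eps)\,\diag\big(\mu\,e^{G_\mu(\eps)}\big)_\mu\,\mathcal R(\eps)^{-1},\qquad \mathcal R(\eps)=e^{\eps E}\,[R_\mu(\eps)]_\mu .
\end{equation}
Here $G_\mu(\eps)=N_\mu+\eps A_\mu+O(\eps^2)$ and $\tr(N_\mu^jA_\mu)=\tr(N_\mu^j\Psi_\mu)$ for all $j\ge0$. If $N_\mu^2=0$, then $A_\mu$ and $\Psi_\mu$ have the same stiffness and damping matrices.
\end{lemma}
\begin{proof}
Lemmas \ref{lem:exp} and \ref{lem:red} reduce $P(\eps)$ to the blocks $\mu e^{N_\mu}(I+\eps\Psi_\mu)+O(\eps^2)$. Let $G_\mu(\eps)$ be the principal logarithm of $\mu^{-1}$ times this block. The construction commutes with complex conjugation. Dropping the index $\mu$ and differentiating the exponential, we obtain
\[
\Psi=\int_0^1e^{-tN}Ae^{tN}dt,
\]
which gives the trace identities. If $N^2=0$, this formula reads $\Psi=A+\frac12(AN-NA)-\frac13NAN$. The blocks $(2,1)$, $(2,3)$, $(3,1)$ and $(3,3)$ of $\Psi$ and $A$ then agree. Moreover, $\Psi_{11}=A_{11}-\frac12A_{21}$ and $\Psi_{22}=A_{22}+\frac12A_{21}$, so $\Psi_{11}+\Psi_{22}=A_{11}+A_{22}$.
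\end{proof}

A force enters only half of the equations \eqref{eq:sys}. A controllability argument shows that it can nevertheless produce any second-order change of $P$.

\begin{lemma}
\label{lem:real}
Let $\hat P(\eps)=P(\eps)+O(\eps^2)$ be a smooth family of real matrices. There is a completion for which, for small $\eps$, the response is still $\Z_\eps$ and its monodromy matrix is $\hat P(\eps)$.
\end{lemma}
\begin{proof}
Let $\delta_0=m\tau/l$ and $t_*\in(0,\delta_0)$. Since $m$ and $l$ are coprime, the points $x_0(t_*+j\delta_0)$, $0\le j<l$, are distinct. Choose a short closed interval $\mathcal I\subset(0,\delta_0)$ around $t_*$ and a smooth cutoff $\psi(x)$ that equals one near $x_0(\mathcal I)$ and zero near $x_0(\mathcal I+j\delta_0)$ for $0<j<l$.

Let $x_\eps(t)$ be the solution $\Z_\eps$. For a smooth function $B(t)\in\R^{n\times2n}$ supported in $\mathcal I$, set
\[
\hat Q=Q+\eps\,\psi(x)B(t)\big(x-x_\eps(t)\big),\qquad 0\le t\le\delta,
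\]
and extend it with period $\delta$. The added term vanishes near $t=0$ and $t=\delta$, so $\hat Q$ is a completion. For small $\eps$ this term also vanishes along $x_\eps$. By uniqueness in Proposition \ref{prop:exist}, the response is unchanged. On $[0,\theta(\eps)]$, the coefficient matrix of its variational equation changes by $\eps^2\mathsf BB(t)$, where $\mathsf B=\left[\begin{smallmatrix}0\\I\end{smallmatrix}\right]$. The new monodromy matrix is therefore
\begin{equation}
\label{eq:ctrl}
P(\eps)+\eps^2\,\Pi\big(\mathcal Y(B)+O(\eps)\big),\qquad \mathcal Y(B)=\int_{\mathcal I}X_0^{-1}\mathsf BB(t)X_0\,dt .
\end{equation}

We claim that $\mathcal Y$ maps onto $\R^{2n\times2n}$. Suppose that $\tr(Z\mathcal Y(B))=0$ for all $B$. Then $ZX_0^{-1}\mathsf B=0$ on $\mathcal I$, and differentiation in $t$ gives $ZX_0^{-1}JD^2H(x_0)\mathsf B=0$. The upper block of $JD^2H\,\mathsf B$ is $\partial_p^2H=\mathsf M^{-1}$. Hence the columns of $\mathsf B$ and of $JD^2H\,\mathsf B$ span $\R^{2n}$, and $Z=0$. This proves the claim.

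Restrict $B$ to a space of dimension $4n^2$ on which $\mathcal Y$ is bijective. Equate \eqref{eq:ctrl} to $\hat P(\eps)$, subtract $P(\eps)$ and divide by $\eps^2$. The resulting equation is smooth in $(B,\eps)$, and at $\eps=0$ it is an invertible linear equation for $B$. The implicit function theorem gives a smooth solution $B=B_\eps$, which defines the required completion.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:inst} and \ref{thm:main}}
\label{app:main}
\begin{proof}[Proof of Theorem \ref{thm:inst}]
If some $|\mu|\ne1$, then the symplectic matrix $\Pi$ has an eigenvalue outside the unit circle, and so does $P(\eps)$ for small $\eps$. Otherwise, by \eqref{eq:diag}, it suffices to show that $G_\mu$ is unstable. We use Lemma \ref{lem:log} to pass from $\Psi_\mu$ to $A_\mu$. If $C_\mu<0$, then $\re\tr A_\mu>0$ by Proposition \ref{prop:eval}(i), whose proof below is independent of the theorems. This case and case (ii) follow from Lemma \ref{lem:trace}. Cases (iii) and (iv) follow from Lemma \ref{lem:split}.
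\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (S.1)--(S.3). For every completion, Lemmas \ref{lem:log} and \ref{lem:split} give \eqref{eq:mult}. All multipliers thus lie inside the unit circle for small $\eps>0$.

Now suppose that one of the conditions fails. If $\Pi$ has an eigenvalue off the unit circle, Theorem \ref{thm:inst} applies to $Q$ itself. Otherwise, let $\mu$ be an eigenvalue at which a condition fails. Take $\mathbb K=\R$ if $\mu=\pm1$, and $\mathbb K=\mathbb C$ otherwise. By Lemmas \ref{lem:log} and \ref{lem:nec}, there is a matrix $Y$ over $\mathbb K$ for which $N_\mu+\eps A_\mu+\eps^2Y$ is unstable.

In \eqref{eq:diag}, replace $G_\mu$ by this family and, if $\mu$ is non-real, replace $G_{\bar\mu}$ by its complex conjugate. The result is a smooth real family $\hat P(\eps)=P(\eps)+O(\eps^2)$ with spectral radius greater than one for all small $\eps>0$. Lemma \ref{lem:real} provides a completion that has the response $\Z_\eps$ and the monodromy matrix $\hat P(\eps)$.
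\end{proof}

\subsection{Proofs of Propositions \ref{prop:eval} and \ref{prop:unif} and of Corollary \ref{cor:table}}
\label{app:props}
\begin{proof}[Proof of Proposition \ref{prop:eval}]
(i) The generalized eigenspaces of $\mu$ and $\mu'$ are orthogonal for the form $v^*Jw$ unless $\bar\mu\mu'=1$ \cite[Chapter III]{YS}. As $|\mu|=1$, the skew-Hermitian matrix $\Omega=R_\mu^*JR_\mu$ is invertible and $S_\mu=\Omega^{-1}R_\mu^*J$. Put $B=S_\mu\Psi_HR_\mu$. By Lemma \ref{lem:exp}, $\Omega B$ is Hermitian, so $B^*=-\Omega B\Omega^{-1}$. Symplecticity of $\Pi$ gives $e^{N_\mu^*}\Omega e^{N_\mu}=\Omega$. Since $N_\mu$ is nilpotent, $N_\mu^*=-\Omega N_\mu\Omega^{-1}$. Hence $\tr B$ is imaginary and $\tr(N_\mu B)$ is real, which gives both identities.

(ii) Differentiating \eqref{eq:work} in $\xi$ at the periodic point gives
\[
DF_j(\xi(\eps))^\top(P(\eps)-I)=\eps\,\partial_\xi\mathcal W_j.
\]
Apply this to $v_k$, divide by $\eps$ and let $\eps\to0$. Since $\Pi v_k=v_k$, we obtain $\langle DF_j(z),P'(0)v_k\rangle=\partial_{s_k}M_j(0)$. It remains to insert $P'(0)=\Pi\Psi+E\Pi-\Pi E$ and use $DF_j(z)^\top\Pi=DF_j(z)^\top$.

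(iii) Here $J(\partial_xg_0+\frac\alpha2I)$ is symmetric, and hence so is $J(\Psi_g+\frac12\alpha m\tau I)$. The argument of (i) applies to $\Psi_g+\frac12\alpha m\tau I$, and $\tr N_\mu=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:table}]
By (A.1), the matrix $[\,\Pi-I\;\;v_1\,]$ has rank $2n-1$. Suppose that $\dim\ker(\Pi-I)>1$. Then this dimension is two, and $v_1$ is not in the range of $\Pi-I$. This range is the symplectic complement of the kernel. So the kernel is a symplectic plane, it meets the range trivially, and $n_{+1}=2$.

Otherwise $+1$ has a single Jordan block, of size $k=n_{+1}$. Then $R_{+1}N_{+1}^{k-1}S_{+1}=c\,v_1DH(z)^\top$ with $c\ne0$. Proposition \ref{prop:eval}(ii) gives
\[
\tr(N_{+1}^{k-1}\Psi_{+1})=c\,M'(0)\ne0.
\]
For $k>2$, Theorem \ref{thm:inst}(ii) yields instability. For $k=2$, let $z_h$ be a point of energy $h$ on the family of $\Z$, depending smoothly on $h$. Differentiating $x_0(mT(h);z_h)=z_h$ gives $c=-mT'$, so $K_{+1}=mT'M'(0)$.

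The table now follows from Proposition \ref{prop:eval}(i). For a single Jordan block of size one or two, the only damping matrix is the scalar $-\tr\Psi_\mu$, whose real part has the sign of $C_\mu$. In the third row, the damping matrix is the real $2\times2$ matrix $-\Psi_\mu$, whose trace is $m\tau C_\mu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unif}]
The proof of Proposition \ref{prop:exist} shows that $P$ is jointly smooth in $\eps$ and the parameter. If the claim is false, there are convergent parameter values, numbers $\eps_k\downarrow0$, and multipliers $\mu_k\to\mu$ with unit eigenvectors $w_k\to v$, such that $\liminf(|\mu_k|^2-1)/\eps_k\ge0$. At the limiting parameter value, $\Pi v=\mu v$.

Suppose that $\mu\ne1$. Lemma \ref{lem:exp} with $E=0$ gives $P^\top JP=J+\eps(J\Psi_g+\Psi_g^\top J)+O(\eps^2)$, uniformly in the parameter. Hence
\[
(|\mu_k|^2-1)\,w_k^*Jw_k=\eps_k\,w_k^*(J\Psi_g+\Psi_g^\top J)w_k+O(\eps_k^2).
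\]
By hypothesis, $(|\mu_k|^2-1)/\eps_k$ then has a negative limit, a contradiction.

Suppose that $\mu=1$. Since $n_{+1}=2$ throughout, the reduction of Lemma \ref{lem:red} at $+1$ is locally uniform in the parameter. For large $k$, $\mu_k$ is an eigenvalue of the real $2\times2$ block $(I+N_{+1})(I+\eps_k\Psi_{+1})+O(\eps_k^2)$. Its characteristic polynomial has the discriminant $-4\eps_kmT'M'(0)+O(\eps_k^2)<0$. Therefore $|\mu_k|^2$ equals the determinant $1-\eps_km\tau C_{+1}+O(\eps_k^2)$, again a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Kerschen} G. Kerschen, M. Peeters, J.-C. Golinval and A. F. Vakakis. Nonlinear normal modes, Part I: A useful framework for the structural dynamicist. \emph{Mech. Syst. Signal Process.}, 23:170--194, 2009.
\bibitem{CH1} M. Cenedese and G. Haller. How do conservative backbone curves perturb into forced responses? A Melnikov function analysis. \emph{Proc. R. Soc. A}, 476:20190494, 2020. arXiv:1908.00721.
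\bibitem{CH2} M. Cenedese and G. Haller. Stability of forced-damped response in mechanical systems from a Melnikov analysis. \emph{Chaos}, 30:083103, 2020. Statements are numbered as in arXiv:2005.00444.
\bibitem{Yagasaki} K. Yagasaki. The Melnikov theory for subharmonics and their bifurcations in forced oscillations. \emph{SIAM J. Appl. Math.}, 56:1720--1765, 1996.
\bibitem{Blekhman} I. I. Blekhman. \emph{Synchronization in Science and Technology}. ASME Press, 1988.
\bibitem{Nagaev} R. F. Nagaev. \emph{Dynamics of Synchronising Systems}. Springer, 2003.
\bibitem{Crespo} F. Crespo, M. Uribe and E. Mart\'inez. Melnikov method for perturbed completely integrable systems. arXiv:2404.10986, 2024.
\bibitem{Lidskii} V. B. Lidskii. Perturbation theory of non-conjugate operators. \emph{USSR Comput. Math. Math. Phys.}, 6:73--85, 1966.
\bibitem{MBO} J. Moro, J. V. Burke and M. L. Overton. On the Lidskii--Vishik--Lyusternik perturbation theory for eigenvalues of matrices with arbitrary Jordan structure. \emph{SIAM J. Matrix Anal. Appl.}, 18:793--817, 1997.
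\bibitem{SM} A. P. Seyranian and A. A. Mailybaev. \emph{Multiparameter Stability Theory with Mechanical Applications}. World Scientific, 2003.
\bibitem{Kirillov} O. N. Kirillov. \emph{Nonconservative Stability Problems of Modern Physics}. De Gruyter, 2013.
\bibitem{BO} J. V. Burke and M. L. Overton. Stable perturbations of nonsymmetric matrices. \emph{Linear Algebra Appl.}, 171:249--273, 1992.
\bibitem{MR} J. Murdock and C. Robinson. Qualitative dynamics from asymptotic expansions: local theory. \emph{J. Differential Equations}, 36:425--441, 1980.
\bibitem{RC} M. B. H. Rhouma and C. Chicone. On the continuation of periodic orbits. \emph{Methods Appl. Anal.}, 7:85--104, 2000.
\bibitem{YS} V. A. Yakubovich and V. M. Starzhinskii. \emph{Linear Differential Equations with Periodic Coefficients}. Wiley, 1975.
\bibitem{MacKay} R. S. MacKay. Movement of eigenvalues of Hamiltonian equilibria under non-Hamiltonian perturbation. \emph{Phys. Lett. A}, 155:266--268, 1991.
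\bibitem{Kato} T. Kato. \emph{Perturbation Theory for Linear Operators}. Springer, second edition, 1976.
\end{thebibliography}
\end{document}
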